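# Beyond pseudo-orientable ribbon graphs: a counting dichotomy and dense zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Kim extended the Matrix–Quasi-tree Theorem and Hurwitz stability from orientable to pseudo-orientable ribbon graphs, a class containing every bouquet with one non-orientable loop. We prove that counting quasi-trees is #P-complete for bouquets with exactly two non-orientable loops.

This is one case of a dichotomy. Mark $k$ points on an orientable ribbon graph, and weight each spanning subgraph by a fixed function of the order in which its boundary visits the marks. The weighted count is a linear combination of determinants if the function is supported on the hook representations of $S_k$, and it is #P-hard otherwise. Consequently, a fixed rule for cutting and regluing vertex boundaries either always produces pseudo-orientable ribbon graphs or leads to a #P-complete counting problem.

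We also show that the zeros of quasi-tree generating polynomials of bouquets are dense in the complex plane.

## 1 Introduction

A *ribbon graph* is a surface with boundary assembled from vertex discs and edge bands. A *quasi-tree* of a connected ribbon graph is the edge set of a spanning subgraph with one boundary component. Merino, Moffatt, and Noble [MMN] expressed the number of quasi-trees of an orientable ribbon graph as a determinant and proved that their generating polynomial is Hurwitz stable. Deng, Jin, and Yan [DJY] found a determinant for bouquets with one non-orientable loop. Ding and Kim [DK] placed both results in the class of *pseudo-orientable* ribbon graphs. They also gave examples outside this class where the determinant formula and stability fail.

Two later papers address the limits of this theory. Deng and Zhang [DZ] showed that the quasi-trees of a bouquet are detected by the principal minors of a real matrix exactly when the lift of its $\Delta$-matroid is regular. This concerns one particular kind of formula. Whistler [Wh] proved that counting quasi-trees is #P-complete when the number of non-orientable loops is unrestricted. These results leave room for an efficient count when the non-orientable part is small, for instance by a sum of determinants.

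We show that there is no such count unless $\mathrm{FP}=\#\mathrm P$. Hardness always refers to polynomial-time Turing reductions. Write $p_{\mathbb G}(z)=\sum_Q z^{|Q|}$, summed over the quasi-trees $Q$ of $\mathbb G$.

**Theorem 1.1.** *For each fixed $r\ge2$, counting the quasi-trees of a bouquet with exactly $r$ non-orientable loops is #P-complete. For $r=2$, evaluating $p_{\mathbb B}(z)$ is #P-hard at every fixed rational $z\ne0$.*

Since $r=0$ and $r=1$ are determinantal, this settles the complexity for every $r$.

Pseudo-orientability itself appears as a threshold. An *oriented* ribbon graph is an orientable one with a chosen orientation. Let $\mathbb G$ be oriented, with $k$ distinct *marks* on its vertex boundaries, away from the edges. Cutting the boundary at a mark $a$ creates an incoming end $a^-$ and an outgoing end $a^+$. A *surgery* is a perfect matching $\mu$ of these $2k$ ends. Rejoining the ends according to $\mu$, and taking the resulting circles as vertex boundaries, gives a ribbon graph $\mathbb G_\mu$ with the same edges. Let $j(\mu)$ be the number of pairs of $\mu$ consisting of two incoming ends.

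**Theorem 1.2.** *Fix a surgery $\mu$. If $j(\mu)\le1$, then every $\mathbb G_\mu$ is pseudo-orientable. If $j(\mu)\ge2$, then counting the quasi-trees of $\mathbb G_\mu$, given $\mathbb G$, is #P-complete.*

Both theorems are explained by a dichotomy for orientable ribbon graphs. Call $X\subseteq E(\mathbb G)$ *admissible* if every boundary component of the spanning subgraph with edge set $X$ contains a mark. In that case, let $\pi_X\in S_k$ send each mark to the next mark along this boundary. For $\phi:S_k\to\mathbb Q$, put
$$Z_\phi(\mathbb G)=\sum_{X\text{ admissible}}\phi(\pi_X).$$
Let $\gamma$ be the indicator function of the $k$-cycles, so that $Z_\gamma$ counts quasi-trees when $\mathbb G$ is connected. We call $\phi$ a *hook function* if it is a linear combination of the functions $\pi\mapsto\gamma(g\pi)$ with $g\in S_k$.

**Theorem 1.3.** *Fix $k\ge1$ and $\phi:S_k\to\mathbb Q$.*

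1. *If $\phi$ is a hook function, then $Z_\phi$ is a fixed linear combination of at most $k!$ Matrix–Quasi-tree determinants, and is computable in polynomial time.*
2. *Otherwise, computing $Z_\phi$ is #P-hard.*

*Every function on $S_k$ is a hook function if and only if $k\le3$.*

The same argument locates the limit of the BEST theorem on Euler tours.

**Corollary 1.4.** *Counting the Euler tours of an Eulerian digraph that traverse $k$ given arcs in a given cyclic order takes polynomial time for $k\le3$, and is #P-complete for each fixed $k\ge4$.*

Our last result concerns stability. Let $\widehat p_{\mathbb G}(t)=\sum_i q_it^i$, where $q_i$ counts the quasi-trees of size $2i-1$ or $2i$. For a pseudo-orientable bouquet, the zeros of $p_{\mathbb B}$ lie in the closed left half-plane and those of $\widehat p_{\mathbb B}$ are negative reals [DK, DZ]. For general bouquets, no open region is free of zeros.

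**Theorem 1.5.** *As $\mathbb B$ ranges over all bouquets, the zeros of $p_{\mathbb B}$ are dense in $\mathbb C$. The same holds for the zeros of $\widehat p_{\mathbb B}$.*

Ding and Kim ask whether $(q_i)$ is log-concave for all ribbon graphs, and pose the analogous question for even $\Delta$-matroids. We do not settle either question. Theorem 1.5 shows only that confining the zeros cannot give a positive answer.

The hardness proofs rest on one construction. We build a large Young symmetrizer out of ribbon graph edges and reduce it to four marks. It then carries the Tutte evaluation $T_H(3,3)$ of an arbitrary plane graph $H$. The symmetrizer identities involved are of a classical kind [FH], and we prove the ones we need. Hook representations were used to study one-cycle conditions by Raz and Spieker [RS], and Theorem 1.3 is close in spirit to Curticapean's dichotomy for immanants [Cu]. The proof of Theorem 1.5 follows the method of Beraha, Kahane, and Weiss [BKW], in the form Sokal used for chromatic roots [So].

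In §2 we collect background and encode marked ribbon graphs in a group algebra. In §3 we carry out the symmetrizer construction. Theorems 1.1–1.3 and Corollary 1.4 are proved in §4, and Theorem 1.5 in §5.

## 2 Preliminaries

### 2.1 Ribbon graphs

We follow the terminology of [EM]. Let $N(\mathbb G)$ be the number of spanning subgraphs of $\mathbb G$ with exactly one boundary component. It is the number of quasi-trees if $\mathbb G$ is connected, and zero otherwise. We use four known facts.

**(F1)** If $\mathbb G$ is connected and orientable, or is a bouquet with one non-orientable loop, then $N(\mathbb G)$ is a determinant computable in polynomial time [MMN, DJY].

**(F2)** Partial duality preserves orientability and the number of quasi-trees, and it commutes with the deletion of other edges. The partial dual at a quasi-tree is a bouquet, and it can be computed in polynomial time [EM; DK, §2.1].

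**(F3)** A ribbon graph is pseudo-orientable if and only if it arises from an orientable ribbon graph by giving one edge a half-twist, taking the partial dual at that edge, and deleting the edge [DK, §3.1].

**(F4)** Evaluating the Tutte polynomial $T_H(3,3)$ is #P-hard for connected plane graphs $H$. This is a case of Vertigan's theorem [Ve].

Let $\operatorname{bc}(X)$ be the number of boundary components of the spanning subgraph with edge set $X$. In a connected plane graph $H$, Euler's formula shows that $\operatorname{bc}(X)$ is the number of components of that subgraph plus its nullity. The subset expansion of the Tutte polynomial therefore gives
$$\sum_{X\subseteq E(H)}2^{\operatorname{bc}(X)}=2\,T_H(3,3).\tag{1}$$

### 2.2 Marked ribbon graphs and permutations

Permutations are composed from right to left, and $c(\pi)$ denotes the number of cycles of $\pi$. Functions on a symmetric group are extended linearly to its group algebra.

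For finite sets $K\subseteq U$, define a linear map
$$\operatorname{ret}_K:\mathbb Q\,\mathrm{Sym}(U)\to\mathbb Q\,\mathrm{Sym}(K)$$
as follows. A permutation all of whose cycles meet $K$ is sent to its first-return map on $K$. Every other permutation is sent to $0$. Following the orbits shows that
$$\operatorname{ret}_K\operatorname{ret}_L=\operatorname{ret}_K\quad(K\subseteq L\subseteq U),\qquad \operatorname{ret}_K(gxh)=g\operatorname{ret}_K(x)\,h\quad(g,h\in\mathrm{Sym}(K)).\tag{2}$$

Let $\mathbb G$ be an oriented ribbon graph with a set $K$ of marks. We assume that every vertex carries a mark or a half-edge, since otherwise no edge set is admissible. Let $U$ be the set of marks and half-edges. The cyclic orders at the vertices define $\sigma\in\mathrm{Sym}(U)$, and each edge $e$ defines the transposition $\alpha_e$ of its two half-edges. Conversely, any such data define a marked oriented ribbon graph.

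The boundary components of $X\subseteq E(\mathbb G)$ correspond to the cycles of $\sigma\prod_{e\in X}\alpha_e$. Hence
$$W(\mathbb G):=\sum_{X\text{ admissible}}\pi_X=\operatorname{ret}_K\Big(\sigma\prod_e(1+\alpha_e)\Big),\qquad Z_\phi(\mathbb G)=\phi\big(W(\mathbb G)\big).$$

**Lemma 2.1.** *For $g,h\in\mathrm{Sym}(K)$, replacing $\sigma$ by $g\sigma h$ gives a marked oriented ribbon graph $\mathbb G'$ with $W(\mathbb G')=gW(\mathbb G)h$.*

*Proof.* The permutation $h$ commutes with every $\alpha_e$, so (2) applies. ∎

**Lemma 2.2.** *Let $K\subseteq V$, and let $\theta_1,\dots,\theta_s$ be transpositions of $V$ that together move every point. Let $w_1,\dots,w_s$ be positive integers. There is a marked oriented ribbon graph $\mathbb G$ on the vertex set $V$, with the mark $a\in K$ on the vertex $a$ and with $w_i$ edges joining the two points of $\theta_i$, such that*
$$W(\mathbb G)=\operatorname{ret}_K\big((1+w_s\theta_s)\cdots(1+w_1\theta_1)\big).$$

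*Proof.* First let all $w_i$ equal $1$, and put a mark on every vertex. Add an edge $e_i$ for each $\theta_i$. At each vertex, let the half-edges follow the mark in increasing order of $i$.

A boundary walk meets half-edges with increasing indices until it reaches a mark, so every $X$ is admissible. The walk changes vertex exactly when it meets an edge of $X$. Thus $\pi_X$ is the product of the $\theta_i$ with $e_i\in X$, smaller indices acting first. This proves the formula for $K=V$. Erasing the marks outside $K$ applies $\operatorname{ret}_K$.

For general weights, replace $e_i$ by $w_i$ parallel copies, with consecutive copies bounding unmarked digons. A set containing two copies has an unmarked boundary component and is not admissible. A set containing one copy behaves as if it contained $e_i$. ∎

### 2.3 Hook functions

Let $V_m=\{1,\dots,m\}\cup\{1',\dots,m'\}$. We call the two displayed sets the *top* and *bottom rows*, and the pairs $\{i,i'\}$ the *columns*. Let $R_m$ be the sum of all permutations that preserve each row, and put
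$$P_m=\prod_{i=1}^m\big(1-(i\ i')\big),\qquad Y_m=R_mP_m.$$
Thus $Y_m$ is a Young symmetrizer of shape $(m,m)$. For $k\ge4$, we identify $V_2$ with four of the $k$ marks, so that $Y_2\in\mathbb QS_k$.

**Lemma 2.3.** *If $k\le3$, every function on $S_k$ is a hook function. If $k\ge4$, then $\phi$ is a hook function if and only if $\phi(gY_2h)=0$ for all $g,h\in S_k$.*

*Proof.* The algebra $\mathbb QS_k$ is a product of matrix algebras, one block for each partition $\lambda$ of $k$. If $\zeta$ is a $k$-cycle, then
$$\gamma=\frac1k\sum_\lambda\chi^\lambda(\zeta)\,\chi^\lambda.$$
By the Murnaghan–Nakayama rule, $\chi^\lambda(\zeta)\ne0$ exactly when $\lambda$ is a hook. The trace form on each block is nondegenerate. So the translates of $\gamma$ span precisely the functionals that vanish on all non-hook blocks. For $k\le3$, all partitions are hooks.

Among the irreducible representations of $S_4$, the element $Y_2$ acts nontrivially only on the one of shape $(2,2)$. By the branching rule, it acts nontrivially on the representation $\lambda$ of $S_k$ exactly when $\lambda\supseteq(2,2)$, that is, when $\lambda$ is not a hook. Hence the elements $gY_2h$ span the product of the non-hook blocks. ∎

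## 3 Young symmetrizers and ribbon graphs

This section proves the statement from which all our hardness results follow.

**Proposition 3.1.** *Let $H$ be a connected plane graph with $m\ge2$ half-edges. One can construct in polynomial time connected oriented ribbon graphs $\mathbb G_1,\dots,\mathbb G_{2m+1}$ and rational numbers $c_1,\dots,c_{2m+1}$ such that*
$$\sum_{y=1}^{2m+1}c_y\,W(\mathbb G_y)=T_H(3,3)\,Y_2.$$
*Each $\mathbb G_y$ has four marks, labeled by $V_2$ and lying on distinct vertices.*

### 3.1 Four identities

For $A\subseteq\{1,\dots,m\}$, let $\kappa_A=\prod_{i\in A}(i\ i')$. Then
$$P_m=\sum_A(-1)^{|A|}\kappa_A,\qquad \kappa_AP_m=(-1)^{|A|}P_m.$$

**Lemma 3.2.** *Let $g\in\mathrm{Sym}(V_m)$. If $g$ maps some column into a single row, then $R_mgP_m=0$. Otherwise $R_mgP_m=(-1)^{|A|}Y_m$, where $A$ is the set of $i\in\{1,\dots,m\}$ for which $g(i)$ lies in the bottom row.*

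*Proof.* If $g(i)$ and $g(i')$ lie in the same row, then $g\,(i\ i')\,g^{-1}$ preserves the rows. So $R_mgP_m=R_mg\,(i\ i')P_m=-R_mgP_m$. In the other case $g\kappa_A$ preserves the rows, and $R_mgP_m=R_m(g\kappa_A)\kappa_AP_m=(-1)^{|A|}Y_m$. ∎

**Lemma 3.3.** *If $\pi$ is a permutation of the top row, with $c(\pi)$ cycles on that row, then*
$$Y_m\,\pi\,P_m=2^{c(\pi)}\,Y_m.$$

*Proof.* The left side is $\sum_A(-1)^{|A|}R_m\,\kappa_A\pi\,P_m$. Put $g=\kappa_A\pi$. Then $g(i)$ is in the bottom row exactly when $\pi(i)\in A$, and $g(i')$ is in the bottom row exactly when $i\notin A$. By Lemma 3.2, the term indexed by $A$ vanishes unless $\pi(A)=A$. When $\pi(A)=A$, the two signs cancel and the term equals $Y_m$. There are $2^{c(\pi)}$ such sets $A$. ∎

The next identity shows that $Y_m$ survives the reduction to four marks.

**Lemma 3.4.** *For $m\ge2$, we have $\operatorname{ret}_{V_{m-1}}Y_m=(m-1)(m-2)\,Y_{m-1}$. Consequently,*
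$$\operatorname{ret}_{V_2}Y_m=(m-1)!\,(m-2)!\;Y_2\qquad\text{and}\qquad\operatorname{ret}_{V_1}Y_2=0.$$

*Proof.* Read $(m\ m)$ and $(m'\ m')$ as the identity. Decomposing each row group into cosets gives
$$Y_m=R_{m-1}\,L\,P_{m-1},\qquad L=\sum_{i,j=1}^m(i\ m)(j'\ m')\big(1-(m\ m')\big).$$
By (2), it suffices to apply $\operatorname{ret}_{V_{m-1}}$ to the terms of $L$.

- The permutation $(i\ m)(j'\ m')$ gives the identity if $i,j<m$, and gives $0$ otherwise.
- The permutation $(i\ m)(j'\ m')(m\ m')$ gives $0$ if $i=j=m$, and the identity if exactly one of $i,j$ equals $m$. If $i,j<m$, it is the cycle $i\to m\to j'\to m'\to i$, and gives $(i\ j')$.

Therefore
$$\operatorname{ret}_{V_{m-1}}L=(m-1)^2-2(m-1)-\sum_{i,j<m}(i\ j').$$
By Lemma 3.2, $R_{m-1}(i\ j')P_{m-1}$ is $-Y_{m-1}$ for $i=j$ and $0$ for $i\ne j$. The total coefficient of $Y_{m-1}$ is
$$(m-1)^2-2(m-1)+(m-1)=(m-1)(m-2).$$
The remaining claims follow from (2). ∎

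Finally, we need the standard factorization of a symmetrizer into two-term factors. Let $s_i=(i\ \ i{+}1)$ and $\Sigma_j=\sum_{g\in S_j}g$, and put
$$B_j=(1+s_1)(1+2s_2)\cdots\big(1+(j-1)s_{j-1}\big).$$

**Lemma 3.5.** *We have $B_mB_{m-1}\cdots B_2=\beta_m\Sigma_m$, where $\beta_m=\prod_{j=2}^m(j-1)!$.*

*Proof.* It suffices to show that $B_j\Sigma_{j-1}=(j-1)!\,\Sigma_j$. For $g\in S_j$, the element $g\Sigma_{j-1}$ depends only on $g(j)$. A term of $B_j$ sends $j$ to $l$ exactly when it uses all of $s_l,\dots,s_{j-1}$ and, if $l>1$, omits $s_{l-1}$. These terms have total coefficient
$$\prod_{i=l}^{j-1}i\cdot\prod_{i=1}^{l-2}(1+i)=(j-1)!,$$
independently of $l$. ∎

### 3.2 Encoding a plane graph

*Proof of Proposition 3.1.* Identify the half-edges of $H$ with the top row of $V_m$. Let $\sigma$ and $\alpha_e$, for $e\in E(H)$, be the permutations describing $H$. By Lemma 3.3 and (1),
$$Y_m\,\sigma\prod_e(1+\alpha_e)\,P_m=2\,T_H(3,3)\,Y_m.\tag{3}$$
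Since $\sigma$ preserves the rows,
$$Y_m\sigma=R_m\,\sigma^{-1}P_m\sigma=R_m\prod_{i=1}^m\big(1-(\sigma^{-1}(i)\ \ i')\big).$$
Define
$$\Phi(y)=\beta_m^2R_m\cdot\prod_{i=1}^m\big(1+y\,(\sigma^{-1}(i)\ \ i')\big)\cdot\prod_e(1+\alpha_e)\cdot\prod_{i=1}^m\big(1+y\,(i\ i')\big).$$
This is a polynomial in $y$ of degree at most $2m$. By (3) and Lemma 3.4,
$$\operatorname{ret}_{V_2}\Phi(-1)=2\beta_m^2\,(m-1)!\,(m-2)!\;T_H(3,3)\,Y_2.\tag{4}$$

Apply Lemma 3.5 to each row. For $y\in\{1,\dots,2m+1\}$, this writes $\Phi(y)$ as a product of $O(m^2)$ factors $1+w\theta$, where $\theta$ is a transposition and $1\le w\le2m+1$. Lemma 2.2 gives a marked oriented ribbon graph $\mathbb G_y$ with $O(m^3)$ edges and $W(\mathbb G_y)=\operatorname{ret}_{V_2}\Phi(y)$. It is connected, because its edges include a path along each row and an edge in each column.

Lagrange interpolation expresses $\Phi(-1)$ as a rational combination of $\Phi(1),\dots,\Phi(2m+1)$. Dividing its coefficients by $2\beta_m^2(m-1)!(m-2)!$ gives the numbers $c_y$, by (4). They have polynomial bit length. ∎

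## 4 The counting dichotomy

The problems that count quasi-trees or Euler tours clearly lie in #P, so only their hardness needs proof.

### 4.1 Functions of the boundary permutation

*Proof of Theorem 1.3.* Let $\phi=\sum_ga_g\,\gamma(g\,\cdot)$ be a hook function. By Lemma 2.1, there are oriented ribbon graphs $\mathbb G^{(g)}$ with $W(\mathbb G^{(g)})=gW(\mathbb G)$. Then
$$Z_\phi(\mathbb G)=\sum_ga_g\,N(\mathbb G^{(g)}).$$
Each term is zero or is given by a determinant, by (F1).

Suppose that $\phi$ is not a hook function. By Lemma 2.3, $k\ge4$ and $\phi(gY_2h)\ne0$ for some fixed $g,h\in S_k$. Given a connected plane graph $H$, take the ribbon graphs $\mathbb G_y$ of Proposition 3.1. Add $k-4$ isolated vertices to each, carrying the remaining marks, and apply Lemma 2.1 with $g$ and $h$. The resulting ribbon graphs $\mathbb G'_y$ satisfy
$$\sum_yc_y\,Z_\phi(\mathbb G'_y)=T_H(3,3)\,\phi(gY_2h).$$
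So an oracle for $Z_\phi$ computes $T_H(3,3)$, and (F4) applies.

The last assertion follows from Lemma 2.3, since $Y_2\ne0$. ∎

### 4.2 Surgeries

For a surgery $\mu$, let $\phi_\mu(\pi)=1$ if the pairs of $\mu$, together with the arcs from $a^+$ to $\pi(a)^-$, form a single cycle. Otherwise let $\phi_\mu(\pi)=0$. The boundary of a spanning subgraph of $\mathbb G_\mu$ comes from that of the corresponding subgraph of $\mathbb G$ by the same cutting and rejoining. Hence
$$N(\mathbb G_\mu)=Z_{\phi_\mu}(\mathbb G).$$

Let $M$ be the perfect matching of $V_2$ with pairs $\{1,2\}$ and $\{1',2'\}$. Let $\psi(\pi)=1$ if $\pi(M)\ne M$, and $\psi(\pi)=0$ otherwise. Then $\psi=\phi_\mu$ for the surgery on $V_2$ that pairs the incoming ends by $M$ and the outgoing ends by $M$.

The terms of $Y_2$ are $(-1)^{|A|}\rho\kappa_A$, where $\rho$ is one of the four row-preserving permutations and $A\subseteq\{1,2\}$. Such a term moves $M$ exactly when $|A|=1$. Therefore
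$$\psi(Y_2)=-8.\tag{5}$$

*Proof of Theorem 1.2.* Put $j=j(\mu)$. The surgery also has $j$ pairs of outgoing ends, and $k-2j$ mixed pairs.

If $j=0$, then $\mathbb G_\mu$ is orientable. Suppose $j=1$, with non-mixed pairs $\{a^-,b^-\}$ and $\{c^+,d^+\}$. Replace these pairs by $\{a^-,c^+\}$ and $\{b^-,d^+\}$. The new surgery produces an oriented ribbon graph. Attach a twisted edge at its two junctions $a^-c^+$ and $b^-d^+$. The sides of this edge join $a^-$ to $b^-$ and $c^+$ to $d^+$. Taking the partial dual at the edge and deleting it therefore gives $\mathbb G_\mu$, which is pseudo-orientable by (F3).

Now suppose $j\ge2$. Set aside two outgoing pairs and one incoming pair. There remain $j-1$ incoming pairs, $j-2$ outgoing pairs, and $k-2j$ mixed pairs, so $k-3$ pairs in all. Link them into one path using $k-4$ arcs, each from an outgoing end to an incoming end. To do so, alternate the incoming and outgoing pairs, and then append the mixed pairs. Both free ends of this path are incoming.

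For $\pi\in\mathrm{Sym}(V_2)$, the arcs of $g\pi h$ run from $h^{-1}(b)^+$ to $g(\pi(b))^-$. Choose $g$ and $h$ so that the arcs with $b\notin V_2$ are the $k-4$ linking arcs. Their remaining values label the four free outgoing ends and the four free incoming ends by $V_2$. We may choose these labels so that both sets of ends are paired by $M$.

Then $\phi_\mu(g\pi h)=\psi(\pi)$ for all $\pi\in\mathrm{Sym}(V_2)$. By (5) and Lemma 2.3, $\phi_\mu$ is not a hook function, so computing $N(\mathbb G_\mu)$ is #P-hard by Theorem 1.3. This number is zero for disconnected $\mathbb G_\mu$, so only connected instances need to be queried. ∎

### 4.3 Two non-orientable loops

*Proof of Theorem 1.1.* Let $\mathbb G$ be one of the ribbon graphs $\mathbb G_y$ of Proposition 3.1. Form $\mathbb G^+$ by attaching a twisted edge $e$ at the marks $1,2$ and a twisted edge $f$ at the marks $1',2'$.

Along the boundary, a twisted edge attached at $a,b$ joins $a^-$ to $b^-$ and $a^+$ to $b^+$. Sorting the quasi-trees by their intersection with $\{e,f\}$ gives
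$$N(\mathbb G^+)=(\gamma+\psi_e+\psi_f+\psi)\big(W(\mathbb G)\big).$$
Here $\psi_e(\pi)=1$ if no cycle of $\pi$ lies inside $\{1',2'\}$, and $\psi_e(\pi)=0$ otherwise. The function $\psi_f$ is defined in the same way with $\{1,2\}$.

We evaluate these functions at $Y_2$. The number $\gamma(Y_2)$ is the coefficient of $(1\ 1')$ in $\operatorname{ret}_{V_1}Y_2$, which is $0$ by Lemma 3.4. Next, the number of row-preserving $\rho$ with $\psi_e(\rho\kappa_A)=1$ is $0$, $2$, or $4$ according as $|A|$ is $0$, $1$, or $2$. Hence $\psi_e(Y_2)=0-2-2+4=0$, and likewise $\psi_f(Y_2)=0$. Together with (5), this yields
$$\sum_yc_y\,N(\mathbb G_y^+)=-8\,T_H(3,3).\tag{6}$$

To obtain a bouquet, choose a spanning tree $T$ of $\mathbb G$ and let $\mathbb B=(\mathbb G^+)^T$. By (F2), $\mathbb B$ is a bouquet with $N(\mathbb B)=N(\mathbb G^+)$, and $\mathbb B\setminus\{e,f\}$ is orientable. Since $\mathbb G$ is connected, adding either twisted edge makes it non-orientable. So $\mathbb B\setminus e$ and $\mathbb B\setminus f$ are non-orientable, and $e,f$ are exactly the non-orientable loops of $\mathbb B$.

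Now (6) and (F4) prove the case $r=2$. For larger $r$, add $r-2$ non-orientable loops that interlace no other loop. Each of them doubles the count.

Finally, fix a rational $z\ne0$. For a bouquet $\mathbb B$ with non-orientable loops $e,f$, let $P_i(s)=\sum_Qs^{|Q\setminus\{e,f\}|}$, summed over the quasi-trees with $|Q\cap\{e,f\}|=i$. Replace every orientable loop by $w$ nested parallel copies. A quasi-tree uses at most one copy of each, so the new bouquet has
$$p(z)=P_0(wz)+zP_1(wz)+z^2P_2(wz).$$
Interpolation in $w$ recovers $P_0(1)+zP_1(1)+z^2P_2(1)$. The numbers $P_0(1)$ and $P_1(1)$ are computable by (F1), applied to $\mathbb B\setminus e$, $\mathbb B\setminus f$, and $\mathbb B\setminus\{e,f\}$. We thus recover $P_2(1)$, and hence $N(\mathbb B)$. ∎

### 4.4 Euler tours

*Proof of Corollary 1.4.* Let $K$ be the set of given arcs. Consider the permutations $\rho$ of all arcs such that the tail of $\rho(a)$ is the head of $a$ for every $a$. Euler tours are the cyclic ones. The required count is $\sum_\rho\phi(\operatorname{ret}_K\rho)$, where $\phi$ is the indicator of the prescribed $k$-cycle.

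For $g\in\mathrm{Sym}(K)$, change the digraph by giving $g(a)$ the tail of $a$, for each $a\in K$. This preserves all degrees and replaces each $\rho$ by $g\rho$. By (2), the new digraph has $\sum_\rho\gamma(g\operatorname{ret}_K\rho)$ Euler tours. The BEST theorem [AB] computes this number in polynomial time. For $k\le3$, the function $\phi$ is a hook function, which proves the first claim.

For $k=4$, take the directed medial graph of $\mathbb G_y$. Its vertices are the edges of $\mathbb G_y$, and its arcs are the oriented corners. The four marks lie on distinct arcs. Its permutations $\rho$ correspond to the edge sets $X$, and the cycles of $\rho$ correspond to the boundary components of $X$.

The $4$-cycle $\zeta=(1\ 2)(1\ 1')(2\ 2')$ has coefficient $1$ in $Y_2$. The coefficient of $\zeta$ in $W(\mathbb G_y)$ counts the Euler tours that meet the marked arcs in the order $\zeta$. So these counts determine $T_H(3,3)$, by Proposition 3.1.

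For $k>4$, subdivide one marked arc into $k-3$ consecutive marked arcs. ∎

## 5 Zeros of quasi-tree generating polynomials

### 5.1 A family of bouquets

We use the medial description of ribbon graphs [EM]. A ribbon graph without isolated vertices corresponds to a $4$-regular graph in which two of the three pairings of the half-edges at each vertex are designated as the *$0$-transition* and the *$1$-transition*. Every such choice of transitions occurs. Given a set $X$ of vertices of the $4$-regular graph, use the $1$-transition on $X$ and the $0$-transition elsewhere. The resulting closed trails are the boundary components of the corresponding spanning subgraph.

A *tangle* is such a $4$-regular graph with four loose ends, labeled $1,2,3,4$. Its *vector* $(a,b,c)$ lists the sums $\sum z^{|X|}$ over the sets $X$ that create no closed trail and pair the ends as $13|24$, $14|23$, and $12|34$, respectively. We use three operations.

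- Relabeling the ends realizes any permutation of $(a,b,c)$. In particular, a single vertex realizes any permutation of $(1,0,z)$.
- Joining the ends $3,4$ of one tangle to the ends $1,2$ of another gives
$$(a,b,c)*(a',b',c')=\big(aa'+bb',\ \ ab'+ba',\ \ c(a'+b')+c'(a+b)\big).$$
- Joining $1$ to $4$ and $2$ to $3$ gives a ribbon graph whose spanning subgraphs with one boundary component have generating polynomial $a+c$.

Fix an integer $w\ge1$, and define
$$\Lambda=wz+z^{-1},\qquad x_0=0,\qquad x_1=\Lambda,\qquad x_{j+1}=\Lambda(x_j+1)+x_{j-1}.$$
By induction, $x_j$ is a monic polynomial in $\Lambda$ of degree $j$ for $j\ge1$, and
$$x_j=\Lambda^j+\Lambda^{j-1}+(\text{terms of degree at most }j-2)\qquad(j\ge2).\tag{7}$$

**Proposition 5.1.** *For all $d,n\ge1$, there is a bouquet with quasi-tree generating polynomial*
$$p_n(z)=z^{dn}\Big(\tfrac12(x_d+1)^n+\tfrac12(x_d-1)^n+n\,x_{d-1}(x_d+1)^{n-1}\Big).$$

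*Proof.* Joining $w$ copies of $(1,0,z)$ gives $(1,0,wz)$, and
$$(z,0,1)*(1,0,wz)=z\,(1,0,\Lambda).$$
We claim that $z^j(x_j,1,x_{j-1})$ is the vector of a tangle for every $j\ge1$. For $j=1$, it is a permutation of $z(1,0,\Lambda)$. For the induction step,
$$z^j(x_j,1,x_{j-1})*z(1,0,\Lambda)=z^{j+1}(x_j,1,x_{j+1}),$$
and we exchange the first and third coordinates.

The $n$-fold join $(a_n,b_n,c_n)$ of a vector $(a,b,c)$ satisfies
$$a_n\pm b_n=(a\pm b)^n,\qquad c_n=nc\,(a+b)^{n-1}.$$
Apply this to $z^d(x_d,1,x_{d-1})$ and close the tangle. The resulting polynomial is $p_n$.

As $z\to0$, we have $z^dx_d\to1$ and $z^dx_{d-1}\to0$, so $p_n(0)=1$. The empty edge set therefore has one boundary component, and the ribbon graph is a bouquet. ∎

### 5.2 Density

We need a standard form of the Beraha–Kahane–Weiss argument.

**Lemma 5.2.** *Let $\lambda_+$ and $\lambda_-$ be holomorphic and nowhere zero on an open disc $\Omega$, and suppose that $|\lambda_+|-|\lambda_-|$ takes both signs. Let $F_n$ be holomorphic on $\Omega$. Assume that the functions $\frac1n\log|F_n|$ are uniformly bounded above, and converge to $\log\max(|\lambda_+|,|\lambda_-|)$ wherever $|\lambda_+|\ne|\lambda_-|$. Then $F_n$ has a zero in $\Omega$ for all large $n$.*

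*Proof.* Otherwise, infinitely many of the functions $\frac1n\log|F_n|$ are harmonic. They are bounded above and converge at some point. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $u$. On a nonempty open set $u=\log|\lambda_+|$, so this equality holds throughout $\Omega$. It fails wherever $|\lambda_-|>|\lambda_+|$, a contradiction. ∎

*Proof of Theorem 1.5.* Let $\Omega$ be an open disc whose closure misses the imaginary axis. Choose $d\ge2$ so large that $\operatorname{Re}z^d$ takes both signs on $\Omega$. As $w\to\infty$, we have $w^{-j}x_j\to z^j$ uniformly on $\Omega\cup(-\Omega)$, for each $j\ge1$.

For large $w$, the functions
$$\lambda_\pm=z^d(x_d\pm1),\qquad v=\frac{x_{d-1}}{x_d+1}$$
are therefore bounded and nowhere zero on $\Omega\cup(-\Omega)$, and $\operatorname{Re}x_d$ takes both signs on $\Omega$. The sign of $|\lambda_+|-|\lambda_-|$ is that of $\operatorname{Re}x_d$. By Proposition 5.1,
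$$p_n=\big(\tfrac12+nv\big)\lambda_+^n+\tfrac12\lambda_-^n.$$
Lemma 5.2 applies to $F_n=p_n$, so $p_n$ has a zero in $\Omega$ for large $n$. Every nonempty open set contains such a disc, which proves the first assertion.

For the second, take $\Omega$ in the right half-plane. Let $\widehat p_n$ be the polynomial $\widehat p_{\mathbb B}$ of the same bouquet. Separating even and odd sizes gives
$$\widehat p_n(z^2)=\tfrac12\big((1+z)\,p_n(z)+(1-z)\,p_n(-z)\big).\tag{8}$$
Since $\Lambda(-z)=-\Lambda(z)$, equation (7) gives, uniformly for $z\in\Omega$,
$$|\lambda_\pm(z)|=|z\Lambda|^d\Big(1+\frac{\operatorname{Re}z^{-1}}{w}+O(w^{-2})\Big),\qquad|\lambda_\pm(-z)|=|z\Lambda|^d\Big(1-\frac{\operatorname{Re}z^{-1}}{w}+O(w^{-2})\Big).$$
For large $w$, both $|\lambda_\pm(-z)|$ are thus smaller than both $|\lambda_\pm(z)|$. The second term of (8) does not affect the exponential growth rate, and $1+z\ne0$ on $\Omega$.

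Lemma 5.2 now applies to $F_n(z)=\widehat p_n(z^2)$. Every nonempty open subset of $\mathbb C$ contains the image of such a disc under $z\mapsto z^2$, which completes the proof. ∎

Our construction places no bound on the number of non-orientable loops. We do not know whether this is necessary.

**Question 5.3.** For fixed $r$, is there a sector around the positive real axis that contains no zero of $p_{\mathbb B}$ for any bouquet $\mathbb B$ with at most $r$ non-orientable loops?
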